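\documentclass[reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,enumerate,url}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Converse to Skoda's theorem for singular weights]{A Converse to the Skoda $L^2$ Division Theorem for Singular Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
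We show that the Skoda estimates for one non-zero square integrable holomorphic function force a locally integrable weight to be plurisubharmonic, and the domain to be pseudoconvex, up to sets of measure zero. This removes the $C^2$ and boundedness hypotheses from two theorems of Li, Meng, Ning and Zhou, and gives a necessary and sufficient condition for the validity of Skoda's theorem. An example shows that the converse fails for arbitrary measurable weights.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the domains and weights for which Skoda's $L^2$ division theorem is true. Let $D\subset\C^n$ be a domain, $f\in\cO(D)$ and $g=(g_1,\ldots,g_k)\in\cO(D)^{\oplus k}$. To divide $f$ by $g$ is to find $h\in\cO(D)^{\oplus k}$ with
\[
 f=g\cdot h:=g_1h_1+\cdots+g_kh_k .
\]
By Oka \cite{oka}, this can be done whenever $D$ is pseudoconvex and the $g_j$ have no common zeros. Skoda found a solution with an explicit bound.

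A \emph{weight} will mean a measurable function $\varphi\colon D\to[-\infty,+\infty]$. Plurisubharmonic functions are understood not to be identically $-\infty$. We write $dV$ for Lebesgue measure, and $A^2(D,\varphi)$ for the space of holomorphic functions in $L^2(e^{-\varphi}dV)$. For $\eps>0$ put $p=\min\{n,k-1\}$ and
\[
 J_{\varphi,g,\eps}(f)=\int_D|f|^2|g|^{-2p(1+\eps)-2}e^{-\varphi}\,dV .
\]

\begin{theorem}[Skoda \cite{skoda}]\label{thm:skoda}
Let $D$ be pseudoconvex, $\varphi$ plurisubharmonic and $g\not\equiv0$. If $J_{\varphi,g,\eps}(f)<\infty$, then some $h\in\cO(D)^{\oplus k}$ satisfies
\begin{equation}\label{eq:skoda}
 g\cdot h=f,\qquad
 \int_D|h|^2|g|^{-2p(1+\eps)}e^{-\varphi}\,dV\leq\Big(1+\frac1\eps\Big)J_{\varphi,g,\eps}(f).
\end{equation}
\end{theorem}

Among its consequences are the Brian\c{c}on--Skoda theorem \cite{bs} and effective forms of the Nullstellensatz \cite{brownawell}. We say that \emph{Skoda's estimate holds for $(f,g,\eps)$} if \eqref{eq:skoda} has a holomorphic solution $h$. The following term comes from \cite{lmnz2}.

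\begin{definition}
A function $f\in\cO(D)$ is \emph{Skoda divisible} with respect to $\varphi$ if Skoda's estimate holds for $(f,g,\eps)$ whenever $g$ is a holomorphic tuple without common zeros, $\eps>0$ and $J_{\varphi,g,\eps}(f)<\infty$.
\end{definition}

The converse $L^2$ theory of Deng, Ning, Wang, Zhang and Zhou \cite{dnw,dnwz,dwzz} recovers positivity from $L^2$ estimates. For division, the first result of this kind is due to Li, Meng, Ning and Zhou \cite[Theorem 1.4]{lmnz1}. It assumes a stronger estimate than \eqref{eq:skoda}, involving arbitrary auxiliary plurisubharmonic weights, which they call $L^2$ divisibility. They later showed that Skoda's own estimate is enough.

\begin{theorem}[{\cite[Theorem 1.3]{lmnz2}}]\label{thm:lmnz}
If $D$ is bounded, $\varphi\in C^2(D)$, and a non-zero element of $A^2(D,\varphi)$ is Skoda divisible, then $\varphi$ is plurisubharmonic.
\end{theorem}

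Takakura \cite{takakura} obtained converses to a refined division estimate, assumed on all pseudoconvex subdomains or on all small ellipsoids; one of them allows certain upper semicontinuous weights. For H\"ormander's estimate, converses with non-smooth weights have recently been proved; see \cite{lz2,matsumura,zhang} and the work of Z.~Liu cited in \cite{zhang}. There the hypothesis covers all right-hand sides and all auxiliary weights, whereas Theorem \ref{thm:lmnz} has one function and no auxiliary weight.

Theorem \ref{thm:skoda} requires no smoothness, and one would like a converse that requires none. We use only the following condition, a local form of admissibility in the sense of \cite{pw}.

\begin{definition}
A weight $\varphi$ is \emph{admissible} if for each compact $K\subset D$ there are a compact $K'\subset D$ and a constant $C$ such that
\[
 \sup_K|h|^2\leq C\int_{K'}|h|^2e^{-\varphi}\,dV\qquad\text{for all }h\in\cO(D).
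\]
\end{definition}

Every weight with $\max\{\varphi,0\}\in L^1_{\loc}(D)$ is admissible (Lemma \ref{lem:adm}). This includes all locally integrable weights and all upper semicontinuous weights with values in $[-\infty,\infty)$. Our main result recovers both hypotheses of Theorem \ref{thm:skoda}.

\begin{theorem}\label{thm:main}
For any domain $D\subset\C^n$ and any weight $\varphi$ on $D$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item The weight $\varphi$ is admissible, and there is a Skoda divisible $f\not\equiv0$ such that $J_{\varphi,g,\eps}(f)<\infty$ for at least one $\eps>0$ and one tuple $g$ without common zeros.
\item There is a pseudoconvex domain $\Omega\supset D$ such that $\Omega\setminus D$ has measure zero, every holomorphic function on $D$ extends holomorphically to $\Omega$, and $\varphi$ agrees almost everywhere with a plurisubharmonic function on $\Omega$.
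\end{enumerate}
When they hold, every $f\in\cO(D)$ is Skoda divisible.
\end{theorem}

The finiteness condition in (i) only says that divisibility is not vacuous. It holds for $f\in A^2(D,\varphi)$, with $g=(1)$. The exceptional sets in (ii) cannot be avoided: the estimates do not notice a change of $\varphi$ on a null set, nor the removal of a compact segment from a ball in $\C^2$. If $\varphi$ is continuous, then (ii) implies that $\varphi$ itself is plurisubharmonic. Theorem \ref{thm:main} will be deduced from a statement in which only affine generators occur.

\begin{theorem}\label{thm:affine}
Let $\varphi$ be an admissible weight on a domain $D\subset\C^n$, and let $f\in\cO(D)$, $f\not\equiv0$, satisfy
\begin{equation}\label{eq:growth}
 \int_D|f|^2(1+|z|^2)^{-n-1}e^{-\varphi}\,dV<\infty .
\end{equation}
Suppose that Skoda's estimate holds for $(f,g,\eps)$ whenever
\[
 g=(A(z-a),\delta),\qquad \eps=\frac1{nj},
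\]
with $A\in\mathrm{GL}(n,\C)$, $a\in D$, $\delta>0$ and $j=1,2,\ldots$. Then $\varphi$ agrees almost everywhere with a plurisubharmonic function on $D$.
\end{theorem}

For these tuples the function $n(1+\eps)\log|g|^2$ is strictly plurisubharmonic. It is therefore allowed as an auxiliary weight in the $L^2$ divisibility of \cite{lmnz1}, and this choice gives \eqref{eq:skoda}; see \cite[\S3.1]{lmnz1}. Thus Theorem \ref{thm:affine} extends both \cite[Theorem 1.4]{lmnz1} and Theorem \ref{thm:lmnz} to locally integrable weights on arbitrary domains. The higher rank converse of \cite{lmnz2} extends in the same way (Corollary \ref{cor:rank}).

If $D$ is the interior of its closure, then $\Omega=D$ in Theorem \ref{thm:main}, and we obtain the following.

\begin{corollary}
Suppose that $D$ is the interior of its closure, $\varphi\in L^1_{\loc}(D)$ and $A^2(D,\varphi)\neq\{0\}$. The following are equivalent.
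\begin{enumerate}[\rm(i)]
\item $D$ is pseudoconvex, and $\varphi$ agrees almost everywhere with a plurisubharmonic function.
\item Every $f\in\cO(D)$ is Skoda divisible.
\item Some non-zero $f\in A^2(D,\varphi)$ is Skoda divisible.
\end{enumerate}
\end{corollary}

Admissibility cannot be deleted from Theorem \ref{thm:main}.

\begin{theorem}\label{thm:example}
On the unit disc there is a measurable weight $\varphi$ with values in $[0,\infty)$, essentially unbounded on every non-empty open set, with respect to which every holomorphic function is Skoda divisible.
\end{theorem}

The proofs in \cite{lmnz1,lmnz2} rest on the Bochner--Kodaira--Nakano identity, which needs two derivatives of $\varphi$. We keep from \cite{lmnz2} the affine tuples and the reduction to subharmonicity by linear changes of coordinates. Instead of letting $\eps\to\infty$, as is done there, we fix $\eps$ and let $\delta\to0$. Skoda's estimate then gives differential inequalities in $\delta$ for averages of $|f|^2e^{-\varphi}$. Small values of $\eps$ give an upper bound for $\varphi$, and a power rate of approach at points where a smooth function touches $\varphi$ from above. The value $\eps=1/n$ doubles the exponent in this rate repeatedly, until a negative Laplacian is ruled out.

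Section \ref{sec:prelim} collects the tools. Section \ref{sec:special} works out what Skoda's estimate says for two special kinds of tuples. Theorems \ref{thm:affine} and \ref{thm:main} are proved in Section \ref{sec:converse}, and Theorem \ref{thm:example} in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants that may change from line to line. For standard facts on plurisubharmonic functions we refer to \cite[Chapter I]{demailly}.

\subsection{Admissible weights}

Adding a continuous function to a weight, or making an affine change of coordinates, does not affect admissibility.

\begin{lemma}\label{lem:adm}
\begin{enumerate}[\rm(1)]
\item If $\varphi^+=\max\{\varphi,0\}$ is locally integrable, then $\varphi$ is admissible.
\item Let $\varphi$ be admissible and $\theta>0$ continuous. Suppose that $h^{(i)}\in\cO(D)^{\oplus k}$, $g\cdot h^{(i)}=f$ and $\limsup_i\int_D|h^{(i)}|^2\theta e^{-\varphi}dV\leq I<\infty$. Then some $h\in\cO(D)^{\oplus k}$ satisfies $g\cdot h=f$ and $\int_D|h|^2\theta e^{-\varphi}dV\leq I$.
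\end{enumerate}
\end{lemma}

\begin{proof}
For a ball $B\Subset D$ with center $a$, the sub-mean value inequality for $\log|h|^2$ and Jensen's inequality give
\[
 \log|h(a)|^2\leq\log\Big(\frac1{|B|}\int_B|h|^2e^{-\varphi^+}dV\Big)+\frac1{|B|}\int_B\varphi^+dV .
\]
Since $e^{-\varphi^+}\leq e^{-\varphi}$, this proves (1). In (2) the sequence is locally bounded, and we apply Montel's theorem and Fatou's lemma.
\end{proof}

\subsection{A family of kernels}

For $s,\delta>0$ let
\[
 P_{s,\delta}(z)=\frac{\Gamma(n+s)}{\pi^n\Gamma(s)}\,\frac{\delta^{2s}}{(\delta^2+|z|^2)^{n+s}} .
\]
This is a radial probability density on $\C^n$, with $\int|z|^\beta P_{s,\delta}\,dV=C\delta^\beta$ for $0<\beta<2s$. Directly from the definition,
\begin{equation}\label{eq:ratio}
 P_{s+1,\delta}=\frac{n+s}{s}\,\frac{\delta^2}{\delta^2+|z|^2}\,P_{s,\delta},
 \qquad
 \delta\frac{\partial P_{s,\delta}}{\partial\delta}=2s\,(P_{s,\delta}-P_{s+1,\delta}).
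\end{equation}
The second identity says that $\partial_t(t^{-2s}P_{s,t})=-2s\,t^{-2s-1}P_{s+1,t}$. Integrating it, we get
\begin{equation}\label{eq:mixture}
 P_{s,\delta}=\int_\delta^\infty P_{s+1,t}\,d\mu_{s,\delta}(t),
 \qquad d\mu_{s,\delta}(t)=2s\,\delta^{2s}\,\frac{dt}{t^{2s+1}} .
\end{equation}
Here $\mu_{s,\delta}$ is a probability measure on $[\delta,\infty)$, and $\mu_{s,\delta}([T,\infty))=(\delta/T)^{2s}$ for $T\geq\delta$.

We also need a bound for the tails. Let $s,t,r\in(0,1]$, and let $a$ stay in a bounded set. If $|z-a|\geq r$, then $1+|z|^2\leq Cr^{-2}|z-a|^2$, and hence
\begin{equation}\label{eq:tail}
 P_{s+1,t}(z-a)\leq Ct^2r^{-2n-4}(1+|z|^2)^{-n-1}.
\end{equation}

\subsection{Envelopes of holomorphy}\label{sec:envelope}

Every domain $D\subset\C^n$ has an envelope of holomorphy $\pi\colon X\to\C^n$; see \cite[\S5.4]{hormander}. Here $X$ is a connected Stein manifold containing $D$ as an open subset, $\pi$ is a local biholomorphism equal to the identity on $D$, and the restriction map $\cO(X)\to\cO(D)$ is bijective. By the open mapping theorem, for each compact $K\subset X$ there is a compact $K_1\subset D$ with
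\begin{equation}\label{eq:hull}
 \sup_K|h|\leq C\sup_{K_1}|h|\qquad\text{for all }h\in\cO(X).
\end{equation}

\section{Skoda's Estimate for Special Tuples}\label{sec:special}

\subsection{Affine tuples}

Dividing by an affine tuple produces an extension from a point. The passage from division to extension also appears in \cite{albesiano,lmnz2,takakura}.

\begin{lemma}\label{lem:ext}
Let $a\in D$ and $s,\delta>0$. If Skoda's estimate holds for $f$, $g=(z-a,\delta)$ and $\eps=s/n$, then there is $H\in\cO(D)$ with $H(a)=f(a)$ and
\begin{equation}\label{eq:ext}
 \int_D|H|^2e^{-\varphi}P_{s,\delta}(z-a)\,dV\leq\int_D|f|^2e^{-\varphi}P_{s+1,\delta}(z-a)\,dV .
\end{equation}
\end{lemma}

\begin{proof}
We have $p(1+\eps)=n+s$ and $1+1/\eps=(n+s)/s$. Take $h$ as in \eqref{eq:skoda} and put $H=\delta h_{n+1}$. Then $H(a)=f(a)$ and $|H|^2\leq\delta^2|h|^2$. Now \eqref{eq:ext} follows from \eqref{eq:skoda} and the first identity in \eqref{eq:ratio}.
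\end{proof}

\subsection{Tensor products of tuples}

The next lemma reduces Theorem \ref{thm:main} to square integrable $f$. Call a holomorphic tuple $g$ \emph{regular} if it has at least $n+1$ components and $\inf_D|g|>0$.

\begin{lemma}\label{lem:twist}
Let $\varphi$ be admissible and $f$ Skoda divisible, and suppose that $J_{\varphi,G,\eps_0}(f)<\infty$ for some $\eps_0>0$ and some tuple $G$ without common zeros. For $\tau>0$ put $\varphi_\tau=\varphi+\tau|G|^2$. Then $f\in A^2(D,\varphi_\tau)$, and Skoda's estimate with the weight $\varphi_\tau$ holds for $(f,g,\eps)$ for all regular $g$ and all $\eps>0$.
\end{lemma}

\begin{proof}
The function $|f|^2|G|^{-2\lambda}e^{-\varphi}$ is integrable for some $\lambda\geq1$, so $f\in A^2(D,\varphi_\tau)$. Fix $g$ and $\eps$, and put $q=n(1+\eps)$. Let $\gamma^{(i)}$ be the $i$-th tensor power of the tuple $\big(1,\sqrt{\tau/(i(q+1))}\,G\big)$. Then
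\[
 \theta_i:=|\gamma^{(i)}|^{-2q-2}=\Big(1+\frac{\tau|G|^2}{i(q+1)}\Big)^{-i(q+1)}
\]
decreases to $e^{-\tau|G|^2}$. For $i\geq\lambda$ we have $\theta_i\leq C|G|^{-2\lambda}$, and so $J_{\varphi,g\otimes\gamma^{(i)},\eps}(f)<\infty$.

Let $(h_{lm})$ solve \eqref{eq:skoda} for the tuple $g\otimes\gamma^{(i)}=(g_l\gamma^{(i)}_m)$, and set $h^{(i)}_l=\sum_m\gamma^{(i)}_mh_{lm}$. Then $g\cdot h^{(i)}=f$. By the Cauchy--Schwarz inequality,
\[
 \int_D|h^{(i)}|^2|g|^{-2q}\theta_ie^{-\varphi}dV\leq\Big(1+\frac1\eps\Big)\int_D|f|^2|g|^{-2q-2}\theta_ie^{-\varphi}dV .
\]
On the left we may replace $\theta_i$ by $e^{-\tau|G|^2}$. The right side tends to $(1+1/\eps)J_{\varphi_\tau,g,\eps}(f)$ by dominated convergence. Lemma \ref{lem:adm}(2) completes the proof.
\end{proof}

\section{The Converse to $L^2$ Division}\label{sec:converse}

In Sections \ref{sec:upper}--\ref{sec:proofaffine} we assume the hypotheses of Theorem \ref{thm:affine}. Thus Lemma \ref{lem:ext} is available for $s=1/j$, $j\geq1$. We write
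\[
 W=e^{-\varphi},\qquad w=|f|^2W,\qquad D^*=D\setminus f^{-1}(0),\qquad N=8n+16 .
\]
By \eqref{eq:growth}, $w$ is locally integrable and $W$ is finite almost everywhere. For $a\in D^*$ let
\[
 W_*(a)=\lim_{r\to0}\,\essinf_{B(a,r)}W .
\]
This function is lower semicontinuous, and $W_*\leq W$ at Lebesgue points of $W$.

\subsection{An upper bound for the weight}\label{sec:upper}

Fix $s=1/j$ with $j\geq N$. For $a\in D^*$ and $t>0$ put
\[
 u_a(t)=\frac1{|f(a)|^2}\int_Dw(z)P_{s+1,t}(z-a)\,dV .
\]
By \eqref{eq:growth}, this is finite and continuous in $(a,t)$. If $a$ is a Lebesgue point of $W$, then $u_a(t)\to W(a)$ as $t\to0$, since the kernel is radially decreasing and its tail is controlled by \eqref{eq:tail}.

\begin{proposition}\label{prop:mono}
Given a compact $K\subset D$ and $\Lambda_0\geq1$, there are $c,C,\delta_0>0$ such that every $a\in K\cap D^*$ satisfies
\begin{equation}\label{eq:crude}
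 u_a(t)\geq ct^{2s}\qquad(0<t\leq1)
\end{equation}
and
\begin{equation}\label{eq:mono}
 \int_\delta^\infty\min\{u_a(t),\Lambda\}\,d\mu_{s,\delta}(t)\leq W_*(a)+C\Lambda\delta^s
\end{equation}
whenever $0<\Lambda\leq\Lambda_0$ and $0<\delta<\min\{\delta_0,|f(a)|^N\}$.
\end{proposition}

\begin{proof}
Choose compact neighborhoods $K_1$ of $K$ and $K_2$ of $K_1$ in $D$. Let $a\in K_1\cap D^*$ and $\delta\leq1$, and take $H$ from Lemma \ref{lem:ext}. On any fixed compact set we have $P_{s,\delta}(z-a)\geq c\delta^{2s}$. Admissibility and \eqref{eq:ext} therefore give
\begin{equation}\label{eq:sup}
 \sup_{K_2}|H|^2\leq C\delta^{-2s}|f(a)|^2u_a(\delta).
\end{equation}
Since $H(a)=f(a)$, this proves \eqref{eq:crude}.

Denote the left side of \eqref{eq:mono} by $Y_a(\delta)$, so that $Y_a\leq\Lambda$. We claim that, if $\delta_0$ is small and $\delta<\min\{\delta_0,|f(a)|^N\}$, then
\begin{equation}\label{eq:claim}
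 \min\{u_a(\delta),\Lambda\}\geq Y_a(\delta)-C\Lambda\delta^s .
\end{equation}
This is clear when $u_a(\delta)>\Lambda$, so assume $u_a(\delta)\leq\Lambda$. By \eqref{eq:crude} we then have $\delta^{2s}\leq C\Lambda$.

Put $r=\delta^{2/N}$, and recall that $s\leq1/N$ and $|f(a)|^{-1}\leq\delta^{-1/N}$. On $B(a,r)$, the Schwarz lemma and \eqref{eq:sup} yield
\[
 \Big|\frac H{f(a)}-1\Big|\leq Cr\delta^{-s}\leq C\delta^s,
 \qquad
 \Big|\frac f{f(a)}-1\Big|\leq Cr\delta^{-1/N}\leq C\delta^s .
\]
Hence $|H|^2\geq(1-C\delta^s)|f|^2$ on $B(a,r)$, and \eqref{eq:ext} implies
\begin{equation}\label{eq:local}
 u_a(\delta)\geq\frac{1-C\delta^s}{|f(a)|^2}\int_{B(a,r)}w(z)P_{s,\delta}(z-a)\,dV .
\end{equation}
We take $\delta_0$ so small that the factor $1-C\delta^s$ is positive.

For $t\leq\sqrt\delta$, use \eqref{eq:tail}, \eqref{eq:growth} and $r^{-2n-4}=\delta^{-1/2}$ to obtain
\[
 \frac1{|f(a)|^2}\int_{D\setminus B(a,r)}w(z)P_{s+1,t}(z-a)\,dV
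 \leq C\delta^{\frac12-\frac2N}\leq C\delta^{3s}\leq C\Lambda\delta^s .
\]
By \eqref{eq:mixture} and $\mu_{s,\delta}([\sqrt\delta,\infty))=\delta^s$, it follows that
\begin{align*}
 \frac1{|f(a)|^2}\int_{B(a,r)}w(z)P_{s,\delta}(z-a)\,dV
 &\geq\int_\delta^{\sqrt\delta}u_a(t)\,d\mu_{s,\delta}(t)-C\Lambda\delta^s\\
 &\geq Y_a(\delta)-C\Lambda\delta^s .
\end{align*}
Together with \eqref{eq:local} and $Y_a\leq\Lambda$, this proves \eqref{eq:claim}.

Differentiating the definition of $Y_a$ and using \eqref{eq:claim}, we find
\[
 \delta Y_a'(\delta)=2s\big(Y_a(\delta)-\min\{u_a(\delta),\Lambda\}\big)\leq C\Lambda\delta^s .
\]
If $a$ is a Lebesgue point of $W$, then $Y_a(\delta)\to\min\{W(a),\Lambda\}$ as $\delta\to0$. Integration gives $Y_a(\delta)\leq W(a)+C\Lambda\delta^s$ at such points. For an arbitrary $a\in K\cap D^*$, choose Lebesgue points $a_i\to a$ with $\limsup W(a_i)\leq W_*(a)$. Since $Y_{a_i}(\delta)\to Y_a(\delta)$, we obtain \eqref{eq:mono}.
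\end{proof}

\begin{corollary}\label{cor:upper}
The function $\varphi^*=-\log W_*$ is upper semicontinuous on $D^*$, takes values in $[-\infty,\infty)$, and equals $\varphi$ almost everywhere. For each $j\geq N$ and each compact $K\subset D$, the function $\varphi^*+\frac Nj\log|f|^2$ is bounded above on $K\cap D^*$.
\end{corollary}

\begin{proof}
At a Lebesgue point $a$, take $\Lambda>W(a)$ and let $\delta\to0$ in \eqref{eq:mono}. This gives $W(a)\leq W_*(a)$, so $W=W_*$ almost everywhere.

Next let $a\in K\cap D^*$, $\delta=\frac12\min\{\delta_0,|f(a)|^N\}$ and $\Lambda=c\delta^{2s}$, where $c\leq1$ is the constant in \eqref{eq:crude}. Then $u_a\geq\Lambda$ on $[\delta,1]$. After decreasing $\delta_0$, we deduce from \eqref{eq:mono} that
\[
 W_*(a)\geq\Lambda(1-\delta^{2s}-C\delta^s)\geq\Lambda/2\geq c'|f(a)|^{2Ns},
\]
with $c'>0$ independent of $a$. This is the required bound.
\end{proof}

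\subsection{Subharmonicity away from the zeros of $f$}

\begin{proposition}\label{prop:sub}
The function $\varphi^*$ is subharmonic on $D^*$.
\end{proposition}

\begin{proof}
Suppose not. Then the upper semicontinuous function $\Phi=\varphi^*-\log|f|^2$, which equals $-\log w$ almost everywhere, is not subharmonic on $D^*$. So there are a closed ball in $D^*$ and a continuous function $\chi_0$ on it, harmonic inside, such that $\Phi\leq\chi_0$ on the boundary and $\Phi>\chi_0$ somewhere. For small $\tau>0$, the function $\Phi-\chi_0+\tau|z|^2$ has a finite maximum at an interior point.

Translate this point to the origin, and multiply $f$ and $W$ by constants so that $f(0)=W_*(0)=1$. Near $0$ we then have
\[
 \Phi\leq2\Re\ell+\chi-\tau|z|^2,
\]
where $\ell$ is complex linear and $\chi$ is harmonic with $\chi=O(|z|^2)$. Put $\widetilde w=|e^\ell|^2w$. Since $e^x\geq1+x$, we can write
\begin{equation}\label{eq:v}
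 \widetilde w=1-\chi+\tau|z|^2+v,\qquad v\geq0,
\end{equation}
almost everywhere on a ball $B'=B(0,2\rho)\Subset D^*$. We choose $\rho<1$ so small that $\chi$ is harmonic near $\overline{B'}$ and $\widetilde w\geq1/2$ almost everywhere on $B'$. Set $B=B(0,\rho)$.

For $0<\alpha<2$ consider the property
\begin{equation}\label{eq:M}
 \int_{B(0,r)}|\widetilde w-1|\,dV=O(r^{2n+\alpha})\qquad(r\to0).\tag{$M_\alpha$}
\end{equation}
By \eqref{eq:v}, it is equivalent to the same bound for $v$. We shall show that it holds for some $\alpha$, that $\alpha$ can be doubled as long as $\alpha<1$, and that $\alpha>1$ is impossible.

\medskip
\emph{Step 1. Property $(M_s)$ holds for $s=1/N$.}
On $B$ we have $w\geq1-C|z|+cv$. Moreover $\int|z|P_{s+1,t}\,dV=Ct$, and the mass of $P_{s+1,t}$ outside $B$ is $O(t)$. As $P_{s+1,t}\geq ct^{-2n}$ on $B(0,t)$, we obtain for $t\leq\rho$
\[
 u_0(t)\geq1-Ct+m(t),\qquad m(t):=ct^{-2n}\int_{B(0,t)}v\,dV .
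\]
Set $m(t)=0$ for $t>\rho$. With a larger $C$, we then have for all $t>0$
\[
 \min\{u_0(t),2\}\geq1-C\min\{t,1\}+\min\{m(t),1\}.
\]
Since $2s<1$, we have $\int\min\{t,1\}\,d\mu_{s,\delta}\leq C\delta^{2s}$. Thus \eqref{eq:mono}, with $a=0$ and $\Lambda=2$, gives
\[
 \int_\delta^{2\delta}\min\{m(t),1\}\,d\mu_{s,\delta}(t)\leq C\delta^s
\]
for small $\delta$. On $[\delta,2\delta]$ we have $m(t)\geq4^{-n}m(\delta)$, and this interval has measure $1-4^{-s}$. Hence $m(\delta)=O(\delta^s)$, which is $(M_s)$.

\medskip
\emph{Step 2. A differential inequality.}
For $0<\delta\leq\rho$ put
\[
 U(\delta)=\int_B\widetilde w\,P_{1,\delta}\,dV,\qquad
 E(\delta)=\frac1\delta\int_B|z|\,|\widetilde w-1|\,P_{1,\delta}\,dV .
\]
We claim that
\begin{equation}\label{eq:ode}
 \delta U'(\delta)\leq C\big(E(\delta)^2+\delta^2\big).
\end{equation}
Take $H$ from Lemma \ref{lem:ext} with $s=1$ and $a=0$, and let $F=He^{-\ell}/f$. This function is holomorphic near $\overline{B'}$, with $F(0)=1$ and $|H|^2W=|F|^2\widetilde w$. Let $L=\sup_B|F|\geq1$.

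By the maximum principle, $|F|\geq L$ at some point of the sphere $|z|=3\rho/2$. The sub-mean value inequality at that point gives $L^2\leq C\int_{B'\setminus B}|F|^2dV$. Since $P_{1,\delta}\geq c\delta^2$ on $B'$, it follows that
\[
 \int_{B'\setminus B}|F|^2\widetilde w\,P_{1,\delta}\,dV\geq c\delta^2L^2 .
\]
On $B$, the Schwarz lemma gives $|F-1|\leq2L|z|/\rho$. Also $\int_B(F-1)P_{1,\delta}\,dV=0$, because the kernel is radial. Using $|F|^2\geq1+2\Re(F-1)$, we get
\[
 \int_B|F|^2\widetilde w\,P_{1,\delta}\,dV
 \geq U+2\Re\int_B(F-1)(\widetilde w-1)P_{1,\delta}\,dV\geq U-CL\delta E .
\]
Add the last two estimates and minimize over $L$. The result is
\begin{equation}\label{eq:left}
 \int_D|H|^2WP_{1,\delta}\,dV\geq U-CE^2 .
\end{equation}

We turn to the right side of \eqref{eq:ext}. The part over $D\setminus B$ is $O(\delta^2)$, by \eqref{eq:tail} and \eqref{eq:growth}. On $B$ write
\[
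 w=\widetilde w+\sigma+\sigma(\widetilde w-1),\qquad\sigma=|e^{-\ell}|^2-1=-2\Re\ell+O(|z|^2).
\]
The linear part of $\sigma$ integrates to zero, so $\int_B\sigma P_{2,\delta}\,dV=O(\delta^2)$. Since $|\sigma|\leq C|z|$ and $P_{2,\delta}\leq(n+1)P_{1,\delta}$, the last term contributes at most $C\delta E$. Therefore
\begin{equation}\label{eq:right}
 \int_DwP_{2,\delta}\,dV\leq\int_B\widetilde w\,P_{2,\delta}\,dV+C(E^2+\delta^2).
\end{equation}
By \eqref{eq:ratio}, $\delta U'=2\big(U-\int_B\widetilde w\,P_{2,\delta}\,dV\big)$. Hence \eqref{eq:ode} follows from \eqref{eq:ext}, \eqref{eq:left} and \eqref{eq:right}.

\medskip
\emph{Step 3. Doubling the exponent.}
Assume \eqref{eq:M} with $0<\alpha<2$ and $\alpha\neq1$, and put $\beta=\min\{\alpha,1\}$. Split $B$ into $B(0,\delta)$ and dyadic shells. On the piece with outer radius $2^i\delta$ we have $P_{1,\delta}\leq C\delta^2(2^i\delta)^{-2n-2}$. Summing over those $i\geq0$ with $2^i\delta\leq2\rho$, we find
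\begin{gather*}
 E(\delta)\leq C\delta\sum_i(2^i\delta)^{\alpha-1}\leq C\delta^\beta,\\
 \int_B|\widetilde w-1|P_{1,\delta}\,dV\leq C\delta^2\sum_i(2^i\delta)^{\alpha-2}\leq C\delta^\alpha .
\end{gather*}
The second bound shows that $U(\delta)\to1$ as $\delta\to0$. By the first bound and \eqref{eq:ode},
\[
 U(\delta)\leq1+C\delta^{2\beta}.
\]
On the other hand,
\begin{gather*}
 \int_BP_{1,\delta}\,dV\geq1-C\delta^2,\qquad\int_B\chi P_{1,\delta}\,dV=0,\\
 \int_B|z|^2P_{1,\delta}\,dV\geq c\delta^2\log\frac\rho\delta .
\end{gather*}
Here the equality is the mean value property of $\chi$, and the logarithm comes from $P_{1,\delta}\geq c\delta^2|z|^{-2n-2}$ for $|z|\geq\delta$. Inserting \eqref{eq:v} in the definition of $U$, we conclude that
\begin{equation}\label{eq:final}
 c\tau\delta^2\log\frac\rho\delta+\int_BvP_{1,\delta}\,dV\leq C\delta^{2\beta}.
\end{equation}

If $\alpha<1$, then \eqref{eq:final} gives $\int_{B(0,\delta)}v\,dV=O(\delta^{2n+2\alpha})$, so $(M_{2\alpha})$ holds. If $\alpha>1$, then $\beta=1$ and \eqref{eq:final} is false for small $\delta$. By Step 1 we may start from $\alpha=3\cdot2^{-i}$ with $i$ large. After finitely many doublings we reach $\alpha=3/2$, a contradiction.
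\end{proof}

\subsection{Proof of Theorem \ref{thm:affine}}\label{sec:proofaffine}

The hypotheses and the function $\varphi^*$ are unaffected by a linear change of coordinates. By Proposition \ref{prop:sub}, $\varphi^*$ is therefore subharmonic on $D^*$ in every system of linear coordinates. As it is finite almost everywhere, it is locally integrable there, and $\sum b_{lm}\partial_l\bar\partial_m\varphi^*\geq0$ for every positive definite hermitian matrix $(b_{lm})$. Thus $\varphi^*$ is plurisubharmonic on $D^*$.

For $j\geq N$, the function $\varphi^*+\frac Nj\log|f|^2$ is plurisubharmonic on $D^*$. By Corollary \ref{cor:upper} it is locally bounded above near the analytic set $f^{-1}(0)$, so it extends plurisubharmonically to $D$. Consequently $\varphi\in L^1_{\loc}(D)$, and
\[
 i\partial\bar\partial\varphi+\frac Nj\,i\partial\bar\partial\log|f|^2\geq0
\]
as currents on $D$. Letting $j\to\infty$ gives $i\partial\bar\partial\varphi\geq0$, so $\varphi$ agrees almost everywhere with a plurisubharmonic function.\qed

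\begin{remark}
If $f$ has no zeros, the proof needs only the two values $\eps=1/n$ and $\eps=1/(nN)$. If $\varphi$ is locally H\"older continuous, then Corollary \ref{cor:upper} and some property \eqref{eq:M} hold trivially, so $\eps=1/n$ alone suffices. We do not know whether a single value of $\eps$ suffices for all admissible weights.
\end{remark}

\subsection{The converse for the domain}

Division by $z-b$ is a classical way to detect pseudoconvexity; see \cite{pflug}, and \cite{lz1} for domains on which H\"ormander's estimate holds. To see that the complement of $D$ in its envelope has measure zero, we shall apply Theorem \ref{thm:affine} to a weight that equals $+\infty$ on it.

\begin{proposition}\label{prop:domain}
Let $\varphi$ be admissible and $0\not\equiv f\in A^2(D,\varphi)$. Suppose that Skoda's estimate holds for $(f,g,\eps)$ for all regular $g$ and all $\eps>0$. Then condition {\rm(ii)} of Theorem \ref{thm:main} holds, and $\Omega$ may be taken to be the envelope of holomorphy of $D$.
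\end{proposition}

\begin{proof}
Let $\pi\colon X\to\C^n$ be the envelope, and extend all holomorphic functions from $D$ to $X$. For a regular tuple $g$, the identity $f=g\cdot h$ persists on $X$. Hence $f$ vanishes at every zero of $g$ in $X$.

Let $x\in X\setminus D$ be such that $b=\pi(x)\notin\partial D$. If $b\notin\overline D$, take $g=(z-b,0)$. If $b\in D$, choose $\xi\in\cO(X)$ with $\xi(x)=0$ and $\xi(b)=1$, and take $g=(z-b,\xi)$. In either case $g$ is regular on $D$ and vanishes at $x$, so $f(x)=0$. Thus $X\setminus D$ lies in the nowhere dense set $\pi^{-1}(\partial D)\cup f^{-1}(0)$, and $D$ is dense in $X$.

It follows that $\pi$ is injective. Otherwise there would be disjoint open sets $V_1,V_2\subset X$ mapped biholomorphically onto one ball. The sets $\pi(V_1\cap D)$ and $\pi(V_2\cap D)$ would be open and dense in that ball, and so would meet, although $\pi$ is injective on $D$. We may therefore identify $X$ with a pseudoconvex domain $\Omega\subset\C^n$.

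Extend $\varphi$ by $+\infty$ to $\Omega\setminus D$. This changes none of the integrals in \eqref{eq:skoda}, and the extended weight is admissible on $\Omega$ by \eqref{eq:hull}. The tuples $(A(z-a),\delta)$ with $a\in\Omega$ are regular on $D$, and the corresponding solutions $h$ extend to $\Omega$. So Theorem \ref{thm:affine} applies on $\Omega$, and the extended weight agrees almost everywhere with a plurisubharmonic function. In particular it is finite almost everywhere, which shows that $\Omega\setminus D$ has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). By Lemma \ref{lem:twist}, there is a holomorphic tuple $G$ such that Proposition \ref{prop:domain} applies to $\varphi+\tau|G|^2$ for every $\tau>0$. The envelope $\Omega$ does not depend on $\tau$, and $G$ extends to it. Thus $\Omega\setminus D$ has measure zero, $\varphi\in L^1_{\loc}(\Omega)$, and $i\partial\bar\partial(\varphi+\tau|G|^2)\geq0$ on $\Omega$. Letting $\tau\to0$ proves (ii).

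Assume (ii). Then $\varphi$ is admissible by Lemma \ref{lem:adm}. Any $f$ and $g$ extend to $\Omega$, where $g$ may acquire zeros. Theorem \ref{thm:skoda} allows this, and the integrals over $D$ and $\Omega$ coincide. Hence every $f$ is Skoda divisible. Finally, by the H\"ormander--Bombieri theorem \cite[\S4.4]{hormander}, there is a holomorphic $f\not\equiv0$ on $\Omega$ such that $|f|^2(1+|z|^2)^{-3n}e^{-\varphi}$ is integrable. For this function, $J_{\varphi,g,2}(f)<\infty$ with $g=(z,1)$.
\end{proof}

\subsection{An application to quotients of higher rank}

Let $F\in\cO(D)^{\oplus l}$. For a holomorphic $l\times m$ matrix $G$ of rank $l$ at every point, with $m>l$, put $p=\min\{n,m-l\}$ and $d\nu=(\det GG^*)^{-p(1+\eps)}e^{-\varphi}dV$. As in \cite{lmnz2}, $F$ is called \emph{Skoda divisible} if for all such $G$ and all $\eps>0$ there is $H\in\cO(D)^{\oplus m}$ with
\[
 GH=F,\qquad\int_D|H|^2d\nu\leq\Big(1+\frac1\eps\Big)\int_D\big\langle(GG^*)^{-1}F,F\big\rangle\,d\nu,
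\]
provided that the right side is finite. For bounded $D$ and $\varphi\in C^2(D)$, the plurisubharmonicity of $\varphi$ in the next statement is \cite[Theorem 1.7]{lmnz2}.

\begin{corollary}\label{cor:rank}
Let $\varphi$ be an admissible weight on a domain $D$. If a non-zero $F\in A^2(D,\varphi)^{\oplus l}$ is Skoda divisible, then condition {\rm(ii)} of Theorem \ref{thm:main} holds.
\end{corollary}

\begin{proof}
After permuting the components, write $F=(f,F')$ with $f\not\equiv0$. Let $g$ be regular and $q=n(1+\eps)$. Apply the hypothesis to the block diagonal matrix $G=\operatorname{diag}(g,T\,\mathrm{Id}_{l-1})$, where $T>0$. Here $p=n$ and $\det GG^*=T^{2l-2}|g|^2$. The first block $h$ of the solution satisfies $g\cdot h=f$ and
\[
 \int_D|h|^2|g|^{-2q}e^{-\varphi}dV\leq\Big(1+\frac1\eps\Big)\Big(J_{\varphi,g,\eps}(f)+\frac1{T^2}\int_D|F'|^2|g|^{-2q}e^{-\varphi}dV\Big).
\]
The last integral is finite. Letting $T\to\infty$ and using Lemma \ref{lem:adm}(2), we obtain Skoda's estimate for $(f,g,\eps)$. Now apply Proposition \ref{prop:domain}.
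\end{proof}

\section{Sharpness of the Hypotheses}\label{sec:sharp}

\subsection{The constant}

The factor $1+1/\eps$ cannot be relaxed to $1+\lambda/\eps$ for any $\lambda>1$. Indeed, let $D$ be pseudoconvex, and let $\varphi$ be any measurable function with $0\leq\varphi\leq\log\lambda$. Solve \eqref{eq:skoda} with the weight $0$, and write $h=f\bar g/|g|^2+y$. The two terms are pointwise orthogonal, so
\[
 \int_D|y|^2|g|^{-2p(1+\eps)}e^{-\varphi}dV\leq\frac1\eps J_{0,g,\eps}(f)\leq\frac\lambda\eps J_{\varphi,g,\eps}(f).
\]
Thus the relaxed estimate holds with the weight $\varphi$, which need not be plurisubharmonic.

\subsection{A weight that is not admissible}

We adapt the classical construction, going back to Bram \cite{bram}, of measures for which the polynomials are dense in $L^2$. Let $\Delta$ be the unit disc. Put $\Delta_0=\emptyset$ and $\Delta_m=\{|z|\leq1-2^{-m}\}$ for $m\geq1$.

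\begin{lemma}\label{lem:dense}
There is a measurable $W\colon\Delta\to(0,1]$, with essential infimum $0$ on every non-empty open set, which has the following property. For all continuous functions $\xi\colon\Delta\to\C$ and $\theta\colon\Delta\to(0,\infty)$,
\[
 \inf_{h\in\cO(\Delta)}\int_\Delta|h-\xi|^2\theta W\,dV=0 .
\]
\end{lemma}

\begin{proof}
Choose increasing compact nowhere dense sets $C_j\subset[-1,1]$ whose lengths tend to $2$. Put $E_0=\emptyset$ and $E_j=(C_j+iC_j)\cap\overline\Delta$. The compact set $E_j\cup\Delta_m$ has the same interior as $\Delta_m$. Its complement is connected: a point outside it can be moved slightly so that its real part is not in $C_j$, and then vertically away from the real axis.

Let $\mathcal F_m$ be the space of continuous functions on $\overline\Delta$ that vanish on $\Delta_m$, with the uniform norm. Choose a countable dense subset of each $\mathcal F_m$. List the pairs $(m,\zeta)$, with $\zeta$ in the $m$-th subset, in a sequence $(m_j,\zeta_j)$ in which each pair occurs infinitely often. By Mergelyan's theorem there are polynomials $Q_j$ with $|Q_j-\zeta_j|<1/j$ on $E_j\cup\Delta_{m_j}$.

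Take positive numbers $1=\eta_0\geq\eta_1\geq\cdots$ tending to $0$, with $\eta_j\sup_{\Delta}|Q_j-\zeta_j|^2\leq j^{-2}$. Define $W=\eta_{j-1}$ on $E_j\setminus E_{j-1}$, and $W=1$ on the remaining null set. Then $W\leq\eta_j$ almost everywhere outside the closed nowhere dense set $E_j$. This proves the assertion about the essential infimum, and it also gives
\[
 \int_\Delta|Q_j-\zeta_j|^2W\,dV\leq\pi j^{-2}.
\]
By density, every $\zeta\in L^2(W\,dV)$ that vanishes on $\Delta_m$ is therefore a limit in $L^2(W\,dV)$ of polynomials that tend to $0$ uniformly on $\Delta_m$.

Now let $\xi$, $\theta$ and $\eta>0$ be given. For $m=0,1,\ldots$ define inductively
\[
 \xi_m=\Big(\xi-\sum_{i<m}R_i\Big)\mathbf 1_{\Delta_{m+1}\setminus\Delta_m},
\]
and choose a polynomial $R_m$ such that
\[
 |R_m|<2^{-m}\ \text{on }\Delta_m,\qquad
 \int_{\Delta_{m+1}}|R_m-\xi_m|^2\theta W\,dV<4^{-m}\eta^2 .
\]
This is possible because $\theta$ is bounded on $\Delta_{m+1}$. The series $h=\sum R_m$ converges locally uniformly, and $h-\xi=\sum_m(R_m-\xi_m)\mathbf 1_{\Delta_{m+1}}$. Hence the norm of $h-\xi$ in $L^2(\theta W\,dV)$ is at most $2\eta$.
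\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\varphi=-\log W$, with $W$ as in Lemma \ref{lem:dense}. Suppose that $f\not\equiv0$, that $g$ has no common zeros, and that $J=J_{\varphi,g,\eps}(f)<\infty$. Note that $J>0$. By Oka's theorem there is a holomorphic $h^0$ with $g\cdot h^0=f$. The continuous tuple $y=f\bar g/|g|^2-h^0$ satisfies $g\cdot y=0$. Hence, in the standard basis $(e_l)$ of $\C^k$,
\[
 y=\sum_{l<m}\xi_{lm}(g_me_l-g_le_m),\qquad\xi_{lm}=\frac{y_l\bar g_m-y_m\bar g_l}{|g|^2}.
\]
Approximate each $\xi_{lm}$ by a holomorphic function $h_{lm}$, using Lemma \ref{lem:dense} with $\theta=|g|^{2-2p(1+\eps)}$. Then
\[
 h=h^0+\sum_{l<m}h_{lm}(g_me_l-g_le_m)
\]
is holomorphic and solves $g\cdot h=f$. It can be made arbitrarily close to $f\bar g/|g|^2$ in $L^2(|g|^{-2p(1+\eps)}e^{-\varphi}dV)$. The squared norm of $f\bar g/|g|^2$ is $J$, which is strictly less than $(1+1/\eps)J$. So \eqref{eq:skoda} can be achieved.
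\end{proof}

\end{document}
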